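\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\m}{\mathcal{M}}
\newcommand{\mo}{\mathcal{M}_0}
\newcommand{\mt}{\mathcal{M}_t}
\newcommand{\HH}{\mathbb{H}^{n+1}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\D}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Constrained mean curvature flows seen from the barycentre]
{Non homogeneous constrained mean curvature flows in hyperbolic space:
a short proof of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bertini and Pipoli proved that a hypersurface of hyperbolic space which is convex
by horospheres, and moves by a general increasing function of its mean curvature
with fixed area or enclosed volume, converges exponentially to a geodesic sphere.
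We give a short proof, in which everything is measured from the barycentre of the
enclosed domain. The curvature is bounded by one application of the maximum
principle on the whole interval of existence. The limit and the rate are obtained
together from an elementary inequality between the isoperimetric deficit and the
$L^2$ oscillation of the mean curvature.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge1$ and $a>0$, and write $\HH_a$ for the hyperbolic space of curvature
$-a^2$. Starting from a closed hypersurface $F_0:\m\to\HH_a$, we look for maps
$F:\m\times[0,T)\to\HH_a$ with
\begin{equation}\label{fl}
\partial_tF=\big(h(t)-\phi(H)\big)\nu,\qquad F(\cdot,0)=F_0 .
\end{equation}
The data are the following.
\begin{itemize}
\item $\nu$ is the outward unit normal of $\mt=F(\m,t)$, and $H$ is its mean
curvature.
\item $\phi$ is continuous on $[0,\infty)$ and at least $C^2$ on $(0,\infty)$,
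where it satisfies
\begin{enumerate}
\item[$i)$] $\phi>0$ and $\phi'>0$;
\item[$ii)$] $\phi(\alpha)\to\infty$ as $\alpha\to\infty$;
\item[$iii)$] $\alpha^2\phi'(\alpha)/\phi(\alpha)\to\infty$ as $\alpha\to\infty$;
\item[$iv)$] $\alpha\phi''(\alpha)+2\phi'(\alpha)\ge0$.
\end{enumerate}
\item $h(t)$ is one of the two averages
\begin{equation}\label{hdef}
\frac1{|\mt|}\int_{\mt}\phi(H)\,d\mu,\qquad\qquad
\frac{\int_{\mt}H\phi(H)\,d\mu}{\int_{\mt}H\,d\mu}.
\end{equation}
The first fixes the enclosed volume and the second fixes the area.
\end{itemize}
A hypersurface is \emph{h-convex} if it bounds a domain which has a supporting
horoball at each boundary point. Our purpose is a simpler proof of the following
theorem of Bertini and Pipoli \cite{BP}.

\begin{theorem}\label{mt}
Suppose that $F_0$ is a smooth embedding of a closed oriented $n$-manifold, with
h-convex image $\mo$. For either choice in \eqref{hdef}, problem \eqref{fl} has
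exactly one smooth solution, and it is defined on $[0,\infty)$. Every $\mt$ is
h-convex. As $t\to\infty$, the solution tends smoothly and at an exponential rate
to a geodesic sphere, which shares with $\mo$ the enclosed volume in the first
case and the area in the second.
\end{theorem}

Here ``smooth'' means $C^\infty$ if $\phi$ is $C^\infty$ on $(0,\infty)$. If
$\phi$ is only $C^k$, $k\ge2$, it means that the hypersurfaces are of class
$C^{k+1,\beta}$, and converge in this class, for every $\beta<1$. Some convention
of this kind is unavoidable: for a $C^\infty$ solution $\phi(H)$ is $C^\infty$,
and then so is $\phi$ near any value that $H$ takes with $\nabla H\ne0$.

The volume preserving flow with $\phi(H)=H$ was treated by Huisken \cite{Hu} in
Euclidean space and by Cabezas-Rivas and Miquel \cite{CM} in hyperbolic space.
Non homogeneous speeds were considered in the Euclidean setting by Bertini and
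Sinestrari \cite{BS}. The proof in \cite{BP} bounds the curvature by Tso's method
\cite{Ts} on a chain of short time intervals, each with its own centre and
barrier sphere. It then extracts limits up to isometries, identifies them by
Alexandrov's theorem, and obtains the rate from the evolution of a pinching
ratio. Andrews and Wei \cite{AW} deal with much more general curvature functions,
and remark that their method covers the speeds above. They also apply Tso's method
on short intervals, and conclude by Alexandrov reflection and linearization. Later
work on related flows identifies the limit by means of curvature measures
\cite{WYZ,Zh}.

Our proof differs in two main points. First, we let the centre in Tso's quotient
move, and take it to be the barycentre of the enclosed domain. Its velocity
produces a term of a size that the estimate already tolerates, so barriers and
subdivision of time disappear. Second, we show that h-convex hypersurfaces satisfy
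\[
\text{isoperimetric deficit}\ \le\ C\int_\m(H-\bar H)^2\,d\mu ,
\]
where $\bar H$ is the mean of $H$. No closeness to a sphere is assumed, so the
deficit decays exponentially from time zero. We thus need no Alexandrov theorem,
reflection, pinching or linearization. Apart from local existence, we quote only
basic facts on convex hypersurfaces, the isoperimetric and Poincar\'e
inequalities, and estimates for \emph{linear} parabolic equations.

Several ideas are borrowed. The monotonicity in Corollary \ref{shape-t} comes from
\cite{BS}, and the test field in Proposition \ref{pres} is a special case of the
one in Andrews' maximum principle \cite{An}. Inequalities like the one above are
known in Euclidean space for nearly spherical sets \cite{KM,MPS} and in low
dimensions \cite{JMPS,JMOS}, and the last three of these papers use them to prove
exponential convergence of volume preserving flows. Our proof of the inequality
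makes quantitative the classical rigidity argument by Minkowski formulas
\cite{Hs}; see \cite{RU} for another stability result based on them. Its last step
follows Fusco and Julin \cite{FJ}.

Section 2 contains the notation and two lemmas on h-convex domains. Section 3
shows that h-convexity persists, and Section 4 that the solution exists forever.
The inequality for the deficit and the convergence are proved in Section 5.

\section{Preliminaries}

\subsection*{Notation}
Multiplying the metric by $a^2$ replaces $\phi(\alpha)$ by $a\phi(a\alpha)$, so we
may take $a=1$. We assume that $\phi$ is $C^\infty$ on $(0,\infty)$ until the last
subsection, where this is removed. We abbreviate $\phi=\phi(H)$, $\phi'=\phi'(H)$
and
\[
f=\phi-h .
\]
The letters $c,C$ denote positive constants independent of $t$ and $T$, and
$\|\cdot\|$ is the $L^2$ norm on the hypersurface.

We view $\HH$ as the upper sheet of $\{\langle Y,Y\rangle=-1\}$ in Minkowski space
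$\mathbb R^{n+1,1}$, so that $\cosh d(Y,Y')=-\langle Y,Y'\rangle$. A hypersurface
has metric $g$, second fundamental form $A=(h_{ij})$ and principal curvatures
$\lambda_i$. The vector valued functions $F$ and $\nu$ satisfy
\begin{equation}\label{gw}
\nabla_i\nabla_jF=g_{ij}F-h_{ij}\nu,\qquad \nabla_i\nu=h_i^j\nabla_jF,\qquad
\Delta\nu=\nabla H+HF-|A|^2\nu .
\end{equation}
In an orthonormal frame which diagonalizes $A$ at a point, Simons' identity reads
\begin{equation}\label{simons}
\nabla_1\nabla_1H=\Delta h_{11}+\sum_k(\lambda_1\lambda_k-1)(\lambda_k-\lambda_1).
\end{equation}

\subsection*{Some facts from hyperbolic geometry}
Let $I(V)$ be the area of the geodesic sphere enclosing volume $V$. If $s$ is its
radius, then $I'(V)=n\coth s\ge n$. The isoperimetric inequality \cite{Sc} states
that for a smooth compact domain $\Omega$ the \emph{deficit}
\[
\D=|\partial\Omega|-I(|\Omega|)
\]
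is nonnegative, and vanishes only for geodesic balls.

The boundary $\m$ of $\Omega$ is h-convex precisely when
\begin{equation}\label{horo}
\langle\nu(x)-F(x),Y\rangle\le1\qquad\text{for all }x\in\m,\ Y\in\Omega,
\end{equation}
this being the inequality that defines the horoball tangent at $F(x)$. Such a
domain is convex. A closed convex hypersurface is h-convex if and only if
$\lambda_i\ge1$ everywhere, for all $i$ \cite{BM}.

\begin{lem}\label{ball}
Let $\partial\Omega$ be h-convex and let $m$ be a probability measure on $\Omega$.
Write $\int Y\,dm=\kappa q$ with $q\in\HH$ and $\kappa>0$. Then
\[
\kappa^2=\iint\cosh d(Y,Y')\,dm\,dm,\qquad q\in\Omega,\qquad
B(q,\log\kappa)\subset\Omega .
\]
\end{lem}

\begin{proof}
The formula is $\kappa^2=-\langle\kappa q,\kappa q\rangle$, and $q\in\Omega$
because the cone over $\Omega$ is convex. Let $F(x)$ be a boundary point nearest
to $q$, at distance $s$. Then $q=\cosh s\,F(x)-\sinh s\,\nu(x)$, and integrating
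\eqref{horo} gives $\kappa e^{-s}\le1$.
\end{proof}

The \emph{barycentre} $p\in\HH$ of $\Omega$ is defined by
\begin{equation}\label{bary}
\int_\Omega Y\,dV=\zeta p,\qquad \zeta>0 .
\end{equation}
By Lemma \ref{ball}, $\zeta\ge|\Omega|$. With $r=d(p,\cdot)$, we set on $\m$
\[
u=-\langle F,p\rangle=\cosh r,\qquad
\sigma=-\langle\nu,p\rangle=\sinh r\,\langle\nu,\partial_r\rangle .
\]
We measure Minkowski vectors with the Euclidean norm
$|Y|_p^2=\langle Y,Y\rangle+2\langle Y,p\rangle^2$, for which
$|\langle Y,Y'\rangle|\le|Y|_p|Y'|_p$.

\begin{lem}\label{shape}
Let $\m=\partial\Omega$ be h-convex, with $|\Omega|\ge v_0>0$ and $|\m|\le a_0$.
There are positive constants $\rho,R,C$, depending only on $n,v_0,a_0$, such that:
\begin{enumerate}
\item $B(p,\rho)\subset\Omega\subset B(p,R)$ and $\sinh\rho\le\sigma\le\sinh R$;
\item $F$, $\nu$ and the unit tangent vectors of $\m$ have $|\cdot|_p\le C$;
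\item $\|\psi-\bar\psi\|\le C\|\nabla\psi\|$ for every smooth function $\psi$ on
$\m$ with mean $\bar\psi$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma \ref{ball} to two equal masses at points of $\Omega$ at distance $d$.
Then $\kappa=\cosh(d/2)$, so $\Omega$ contains a ball of radius $\log\cosh(d/2)$.
Since $I(|\Omega|)\le a_0$, this bounds the diameter of $\Omega$ and provides $R$.

Next apply it to the normalized volume of $\Omega$. Let $s_0$ be the radius of a
ball of volume $v_0/2$. At least half of $\Omega$ lies outside any such ball, so
$\kappa^2\ge(1+\cosh s_0)/2>1$, which provides $\rho$. The function $\sigma$ is
the hyperbolic sine of the distance from $p$ to a supporting hyperplane, and (1)
follows.

The vectors in (2) have $|\cdot|_p^2\le\cosh2R$. By (1),
$\langle\nu,\partial_r\rangle\ge\sinh\rho/\sinh R$. Hence $\m$ is a radial graph
over $\Sn$ with bounded slope, and its metric is uniformly equivalent to the round
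one. So (3) follows from the Poincar\'e inequality on $\Sn$.
\end{proof}

\subsection*{Local existence and evolution equations}
By $i)$, the flow is parabolic where $H>0$. It therefore has a unique solution
with $H>0$ on a maximal interval $[0,T)$; see \cite{Hu,Ma} and \cite[Chapter
8]{Lu}. The solution is produced by a contraction in parabolic H\"older spaces.
In particular a time of existence, and the $C^{k+1,\beta}$ bounds up to that time,
depend on $\phi$ only through its $C^k$ norm ($k\ge2$) and a lower bound for
$\phi'$ near the range of $H$ on $\mo$.

For the normal velocity $-f$, the usual variation formulas in the hyperboloid
model are
\begin{equation}\label{var}
\partial_t\nu=\nabla f-fF,\qquad \partial_t\,d\mu=-Hf\,d\mu,\qquad
\partial_th_i^j=\nabla_i\nabla^jf+f(h_i^kh_k^j-\delta_i^j).
\end{equation}
With $L=\partial_t-\phi'\Delta$, they give, together with \eqref{gw},
\begin{equation}\label{ev}
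L\phi=\phi'f\,(|A|^2-n),\qquad L\nu=\phi'|A|^2\nu-(f+\phi'H)F .
\end{equation}

We shall use three interior estimates \cite[Chapters IV and VII]{Li} for a bounded
solution of a uniformly parabolic equation $z_t=a^{ij}D_{ij}z+b^iD_iz+G$ with
$a^{ij},b^i,G$ bounded. The H\"older norms are the parabolic ones.
\begin{enumerate}
\item[(P1)] $z$ is bounded in $C^\gamma$ for some $\gamma>0$ (Krylov--Safonov).
\item[(P2)] If the $a^{ij}$ are bounded in some $C^\gamma$, then $Dz$ is bounded
in $C^\beta$ for all $\beta<1$ ($L^p$ estimates and Sobolev embedding).
\item[(P3)] If $a^{ij},b^i,G$ are bounded in $C^\beta$, then $z$ is bounded in
$C^{2+\beta}$ (Schauder).
\end{enumerate}

We note in passing that hypothesis $iii)$ is redundant. By $iv)$, the function
$\alpha^2\phi'(\alpha)$ is nondecreasing, so
$\phi(\alpha)-\phi(s)\le\alpha^2\phi'(\alpha)/s$ for $\alpha\ge s>0$. By $ii)$,
the lower limit of $\alpha^2\phi'/\phi$ is then at least $s$, for every $s$.

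\section{Invariance of h-convexity and control of the shape}

\begin{prop}\label{pres}
For all $t\in[0,T)$, the hypersurface $\mt$ is embedded and h-convex.
\end{prop}

\begin{proof}
Fix $T'<T$ and $K>2\max_{\m\times[0,T']}|f+\phi'H|$. Let
$\ell(t)=1-\varepsilon e^{Kt}$, where $0<\varepsilon<e^{-KT'}$. We claim that
$A>\ell g$ on $[0,T']$. Otherwise there is a first time, necessarily positive, at
which $S=A-\ell g\ge0$ has a unit null vector $e_1$ at some point. There
$\lambda_1=\ell\in(0,1)$ and
\begin{equation}\label{first}
\partial_th_1^1\le\ell'=-K(1-\ell).
\end{equation}
Extend $e_1$ to a vector field $V$ with $\nabla V=-s\,\mathrm{Id}$ at that point,
where $s=\nabla_1H/H$. The function $S(V,V)$ has a minimum there. Since
$S(e_1,\cdot)=0$, the Codazzi equation gives
\[
0\le\Delta\big(S(V,V)\big)=\Delta h_{11}-4s\nabla_1H+2s^2(H-n\ell)
\le\Delta h_{11}-\frac{2(\nabla_1H)^2}{H}.
\]
As $\lambda_k\ge\ell$, the sum in \eqref{simons} is at least
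$(\ell^2-1)(H-n\ell)\ge(\ell^2-1)H$. Hence, by \eqref{var} and $iv)$,
\begin{align*}
\partial_th_1^1&=\phi'\nabla_1\nabla_1H+\phi''(\nabla_1H)^2+f(\ell^2-1)\\
&\ge\Big(\phi''+\frac{2\phi'}H\Big)(\nabla_1H)^2-(1-\ell^2)(f+\phi'H)>-K(1-\ell).
\end{align*}
This contradicts \eqref{first}. Letting $\varepsilon\to0$, we get $\lambda_i\ge1$
on $[0,T)$.

In the Klein model $\mt$ is thus a locally strictly convex Euclidean hypersurface.
Its Gauss map is a local diffeomorphism homotopic to that of $\mo$, hence a
diffeomorphism. By Hadamard's theorem $\mt$ is embedded and convex, and so it is
h-convex.
\end{proof}

In particular $H\ge n$ and $n\le|A|^2\le H^2$. Let $\Omega_t$ be the domain bounded
by $\mt$, and let $p(t)$ be its barycentre. Since $h$ is an average of $\phi(H)$,
we have $h=\phi(H_*)$ for some $H_*(t)$ between $\min_{\mt}H$ and $\max_{\mt}H$.

\begin{cor}\label{shape-t}
The volume $|\Omega_t|$ is nondecreasing and the area $|\mt|$ is nonincreasing.
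Lemma \ref{shape} holds for all $\mt$ with the same constants, and
\begin{equation}\label{pdot}
|p'|_p\le C\int_{\mt}|f|\,d\mu .
\end{equation}
\end{cor}

\begin{proof}
We have $\frac d{dt}|\Omega_t|=-\int f$ and $\frac d{dt}|\mt|=-\int Hf$. One of
these vanishes by \eqref{hdef}, while
\begin{equation}\label{diss}
H_*\frac d{dt}|\Omega_t|-\frac d{dt}|\mt|
=\int_{\mt}(H-H_*)\big(\phi(H)-\phi(H_*)\big)\,d\mu\ge0 .
\end{equation}
This proves the monotonicity, so we can take $v_0=|\Omega_0|$ and $a_0=|\mo|$.
Differentiating \eqref{bary} gives $\zeta'p+\zeta p'=-\int fF\,d\mu$. Since
$p'\perp p$ and $\zeta\ge v_0$, we obtain \eqref{pdot}.
\end{proof}

\section{Existence for all times}

From now on $u$ and $\sigma$ refer to the moving point $p(t)$.

\begin{prop}\label{Hbound}
$H\le C$ on $\m\times[0,T)$.
\end{prop}

\begin{proof}
Put $\sigma_0=\frac12\sinh\rho$ and $W=\phi/(\sigma-\sigma_0)$. The denominator
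lies between $\sigma_0$ and $\sinh R$, so by $ii)$ it is enough to bound $W$. By
\eqref{ev},
\[
L\phi\le\phi\,\phi'|A|^2,\qquad
L\sigma=\phi'|A|^2\sigma-(f+\phi'H)u-\langle\nu,p'\rangle .
\]
Let $T'<T$, and suppose that the maximum of $W$ on $\m\times[0,T']$ is attained at
$(x_0,t_0)$ with $t_0>0$. Then $\phi(\cdot,t_0)\le C\phi(x_0,t_0)$ on all of $\m$.
The same bound holds for the average $h(t_0)$, hence for $|f(\cdot,t_0)|$, and
hence for $|\langle\nu,p'\rangle|$ by \eqref{pdot}.

The function $\phi-W(x_0,t_0)(\sigma-\sigma_0)$ attains its maximum at
$(x_0,t_0)$, so $(\sigma-\sigma_0)L\phi\ge\phi L\sigma$ there. This yields
\[
\frac{\sigma_0}n\phi'H^2\le\sigma_0\phi'|A|^2\le(f+\phi'H)u+\langle\nu,p'\rangle
\le C(\phi+\phi'H).
\]
Therefore $c\le\phi/(\phi'H^2)+1/H$ at $(x_0,t_0)$. By $iii)$ this bounds
$H(x_0,t_0)$, and so $W(x_0,t_0)$, independently of $T'$.
\end{proof}

Consequently $|A|$, $h$, $f$ and $|p'|_p$ are bounded, and $c\le\phi'\le C$.

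\begin{lem}\label{reg}
Let $J\subset[0,T)$ be an interval with left endpoint $t_0$, and suppose that
$d(p(t),q)\le\rho/2$ on $J$ for a fixed point $q$. Then, for $t\in J$, $\mt$ is
the graph of a function $w(\cdot,t)$ on $\Sn$ in polar coordinates about $q$. For
$k\ge2$, $0<\beta<1$ and $\tau>0$,
\[
\|w(\cdot,t)\|_{C^{k+1,\beta}(\Sn)}\le C(k,\beta,\tau)
\qquad\text{if }t\in J,\ t\ge t_0+\tau .
\]
Only derivatives of $\phi$ up to order $k$ enter this constant.
\end{lem}

\begin{proof}
We have $B(q,\rho/2)\subset\Omega_t\subset B(q,R+\rho)$. As in Lemma \ref{shape},
$\mt$ is a graph with $c\le w\le C$ and $|Dw|\le C$. Setting
$v=(1+|Dw|^2/\sinh^2w)^{1/2}$, we have
\begin{equation}\label{graph}
w_t=-vf,\qquad
h_{ij}=v^{-1}\big(-D_{ij}w+\sinh w\cosh w\,e_{ij}+2\coth w\,D_iwD_jw\big),
\end{equation}
where $e_{ij}$ is the round metric. The angular component $\theta$ of $F(x,t)$
follows the vector field
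\begin{equation}\label{xi}
\xi=\frac{f\,Dw}{v\sinh^2w}.
\end{equation}
Thus $w_t$, $D^2w$ and $\xi$ are bounded. By interpolation, $Dw$ is bounded in
$C^{1/2}$ with respect to time.

In the coordinates $(\theta,t)$, the equation for $\phi$ in \eqref{ev} is
uniformly parabolic, with bounded coefficients and right-hand side. By (P1),
$\phi(H)$ satisfies a H\"older bound, and so does $H$. Differentiating
$w_t=-vf$, we see that each first derivative $z$ of $w$ in local coordinates
solves
\[
z_t=\phi'(H)\,g^{ij}D_{ij}z+G,
\]
where $G$ is a smooth function of $\theta,w,Dw,D^2w,\phi(H),\phi'(H)$ and $h$. The
leading coefficients are H\"older and $G$ is bounded. So (P2) bounds $D^2w$ in
every $C^\beta$, and with it $H$, $h$ and $G$. Now apply (P3) successively to the
spatial derivatives of $w$ of order $1,\dots,k-1$. Their equations involve
$\phi,\dots,\phi^{(k-1)}$, which are Lipschitz on $[n,C]$.
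\end{proof}

\begin{theorem}
$T=\infty$.
\end{theorem}

\begin{proof}
If $T<\infty$, then $p(t)$ has a limit $q$ as $t\to T$, and Lemma \ref{reg}
applies on some $[t_0,T)$. Near $T$, the functions $w$, $w_t$ and the field $\xi$
are bounded in every $C^k(\Sn)$. Hence $F(\cdot,t)$ converges smoothly to an
embedding with $H\ge n$. The flow can be continued from it, against the maximality
of $T$.
\end{proof}

\section{Exponential convergence to a geodesic sphere}

\subsection*{An inequality for the deficit}
The next statement does not involve the flow.

\begin{prop}\label{loj}
Let $\m=\partial\Omega$ be h-convex, with $|\Omega|\ge v_0>0$ and $|\m|\le a_0$,
and let $\bar H$ be the mean of $H$. Then
\[
\D\le C(n,v_0,a_0)\,\|H-\bar H\|^2 .
\]
\end{prop}

\begin{proof}
Put $\lambda=\bar H/n$, $B=A-\lambda g$ and $b=\operatorname{tr}B=H-\bar H$. By
\eqref{gw},
\begin{equation}\label{hess}
\nabla^2u=ug-\sigma A=(u-\lambda\sigma)g-\sigma B .
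\end{equation}
Integrating the trace gives $\int H\sigma=n\int u$, so $\lambda\le C$ by Lemma
\ref{shape}. Moreover $H\ge n$ and $u-\sigma\ge e^{-R}$, so
\[
n(\lambda-1)|\m|\sinh R\ge\int(H-n)\sigma=n\int(u-\sigma)\ge ne^{-R}|\m| .
\]
Thus $\lambda\ge1+c$. Note also that $I(v_0)\le|\m|\le a_0$.

\smallskip
\emph{Step 1.} We show that
\begin{equation}\label{step1}
\|\nabla u\|+\|u-\lambda\sigma\|\le C\|B\| .
\end{equation}
Consider $P=\lambda F-\nu$, which on a geodesic sphere is a constant multiple of
the centre. By \eqref{gw}, $\nabla_iP=-B_i^j\nabla_jF$ and $n\int F=\int H\nu$.
The position vector of $\HH$ has Laplacian $(n+1)Y$, so the divergence theorem and
\eqref{bary} give $\int\nu=(n+1)\zeta p$. Therefore
\[
\int P=(\lambda^2-1)\int\nu+\frac\lambda n\int b\,\nu
=\gamma|\m|\,p+\frac\lambda n\int b\,\nu,
\]
where $\gamma=(n+1)(\lambda^2-1)\zeta/|\m|\ge c$. The Poincar\'e inequality of
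Lemma \ref{shape}, applied to the components of $P$, now yields
\[
\int|P-\gamma p|_p^2\le C\|B\|^2 .
\]
The vector $P$ is orthogonal to every unit tangent vector $e$ of $\m$, and also to
$F-\lambda\nu$. Hence
\[
\gamma\,\nabla_eu=\langle P-\gamma p,\,e\rangle,\qquad
\gamma\,(u-\lambda\sigma)=\langle P-\gamma p,\,F-\lambda\nu\rangle,
\]
and \eqref{step1} follows.

\smallskip
\emph{Step 2.} We show that $\|B\|\le C\|b\|$. By the Codazzi equation $B-bg$ is
divergence free, so it is $L^2$ orthogonal to $\nabla^2u$. In view of
\eqref{hess}, this means that
\[
\int\sigma|B|^2=\int\sigma b^2-(n-1)\int b\,(u-\lambda\sigma).
\]
The left side is at least $\sinh\rho\,\|B\|^2$. The right side is at most
$C\|b\|\,\|B\|$, by \eqref{step1} and $|b|\le\sqrt n\,|B|$.

\smallskip
\emph{Step 3.} Let $\Omega^*$ be the ball with centre $p$ and volume $|\Omega|$.
The function $\operatorname{div}\partial_r=n\coth r$ is locally integrable and
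decreasing in $r$, so
\[
\int_\m\langle\nu,\partial_r\rangle=\int_\Omega n\coth r
\le\int_{\Omega^*}n\coth r=I(|\Omega|).
\]
Since $0\le\langle\nu,\partial_r\rangle\le1$, it follows that
\[
\D\le\int_\m\big(1-\langle\nu,\partial_r\rangle^2\big)
=\int_\m\frac{|\nabla u|^2}{\sinh^2r}\le C\|\nabla u\|^2 .
\]
By Steps 1 and 2, the last term is at most $C\|b\|^2$.
\end{proof}

\subsection*{Decay and convergence}

\begin{prop}\label{decay}
There is $\delta>0$ such that, along the flow,
\[
\D(t)\le Ce^{-2\delta t},\qquad \int_t^\infty\|f\|\,ds\le Ce^{-\delta t}.
\]
\end{prop}

\begin{proof}
Since $c\le\phi'\le C$ on the range of $H$, the functions $f$ and $H-H_*$ have the
same sign and comparable size. Using $I'\ge n$, $n\le H_*\le C$, Corollary
\ref{shape-t} and \eqref{diss}, we get
\[
-\D'\ge n\frac d{dt}|\Omega_t|-\frac d{dt}|\mt|
\ge\frac n{H_*}\int_{\mt}(H-H_*)f\,d\mu\ge c\|f\|^2 .
\]
By Proposition \ref{loj}, $\D\le C\|H-\bar H\|^2\le C\|H-H_*\|^2\le C\|f\|^2$.
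Hence $\D'+2\delta\D\le-\delta\|f\|^2$ for a small $\delta>0$, and so
\[
e^{2\delta t}\D(t)+\delta\int_0^te^{2\delta s}\|f\|^2\,ds\le\D(0).
\]
As $\D\ge0$, both claims follow, the second by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt} for $\phi\in C^\infty$]
Only the convergence is left. By \eqref{pdot} and Proposition \ref{decay}, $p(t)$
tends to a point $q$. So Lemma \ref{reg} applies on some $[t_0,\infty)$, and
$w(\cdot,t)$ is bounded in every $C^k(\Sn)$ for $t\ge t_0+1$. Since
$|w_t|\le C|f|$, Proposition \ref{decay} gives a function $w_\infty$ with
\[
\|w(\cdot,t)-w_\infty\|_{L^2(\Sn)}\le Ce^{-\delta t}.
\]
By interpolation, the convergence is exponential in every $C^k(\Sn)$. The graph of
$w_\infty$ has zero deficit, so it is a geodesic sphere. It inherits the volume or
the area that the flow preserves.

The limit has constant mean curvature. Thus $f$, and with it the field $\xi$ in
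\eqref{xi}, tends to zero exponentially in every $C^k(\Sn)$. The flow of $\xi$
then converges to a diffeomorphism of $\Sn$, exponentially in every $C^k$. So the
embeddings $F(\cdot,t)$ themselves converge smoothly and exponentially.
\end{proof}

\subsection*{Speeds of finite regularity}
Finally let $\phi$ be only $C^k$, $k\ge2$. For a standard mollifier
$\eta_\varepsilon\ge0$ supported in $[-\varepsilon,\varepsilon]$, $\varepsilon\le1$,
set
\[
\phi_\varepsilon(\alpha)=\int\phi(e^s\alpha)\,\eta_\varepsilon(s)\,ds .
\]
These functions are $C^\infty$ on $(0,\infty)$ and tend to $\phi$ in
$C^k_{\rm loc}$. Being averages of dilates of $\phi$, they satisfy $i)$--$iv)$,
and the limits in $ii)$ and $iii)$ are uniform in $\varepsilon$. For the
corresponding flows, the constants in Corollary \ref{shape-t}, in Propositions
\ref{Hbound} and \ref{decay}, and in Lemma \ref{reg} for this $k$ are therefore
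independent of $\varepsilon$.

As $|p'|_p\le C$, Lemma \ref{reg} applies on all time intervals of a fixed length.
Together with the local existence estimates near $t=0$, it gives uniform
$C^{k+1,\beta}$ bounds for all $t\ge0$. By the Arzel\`a--Ascoli theorem, a sequence
of these flows converges to a solution of \eqref{fl} on $[0,\infty)$, which is the
only one by local uniqueness. The h-convexity, the constraint, and the estimates
of \eqref{pdot}, Lemma \ref{reg} and Proposition \ref{decay} pass to the limit.
The interpolation argument above then gives exponential convergence to the
geodesic sphere in $C^{k+1,\beta}$, for every $\beta<1$. Theorem \ref{mt} is now
proved in all cases.

\end{document}
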